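\documentclass{elsarticle}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{tikz}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{An elementary proof of the Stanley-Wilf bounds for 1324 and all
  layered patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Claesson, Jel\'inek and Steingr\'imsson showed that $4\ell^2$ bounds
  the Stanley-Wilf limit of every layered pattern of length $\ell$, and
  that 16 bounds the limit of 1324. Their argument for layered patterns
  rests on the Wilf equivalence theorem of Backelin, West and Xin. We
  give a short proof of both bounds that uses no earlier results. It
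  encodes each avoider of length $n$ by a word of length $2n$ over fewer
  than $2\ell$ letters, four in the case of 1324.
\end{abstract}

\begin{keyword}
  Stanley-Wilf limit \sep layered pattern \sep shadow line
\end{keyword}

\maketitle

\section{Introduction}

Write $S_n(\tau)$ for the number of permutations of length $n$ that
avoid the pattern $\tau$. By the work of Marcus and Tardos~\cite{MT} and
Arratia~\cite{Arratia}, the \emph{Stanley-Wilf limit}
\[
  L(\tau)=\lim_{n\to\infty}S_n(\tau)^{1/n}
\]
exists and is finite.

Let $\delta_a$ be the decreasing pattern of length $a$, and let
$\alpha\oplus\gamma$ be the pattern formed by placing $\gamma$ above and
to the right of $\alpha$. The \emph{layered} patterns are those of the
form $\tau=\delta_{\ell_1}\oplus\dots\oplus\delta_{\ell_m}$; an example
is $1324=1\oplus21\oplus1$. For such a pattern, of length
$\ell=\ell_1+\dots+\ell_m$, B\'ona~\cite{BonaLower} proved that
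$L(\tau)\ge(\ell-1)^2$. Claesson, Jel\'inek and
Steingr\'imsson~\cite{CJS} proved that $L(\tau)\le4\ell^2$ and, more
precisely, that
\begin{equation}\label{eq:cjs}
  L(\tau)\le(2\ell-\ell_1-\ell_m-m+1)^2\qquad\text{for }m\ge2.
\end{equation}
For 1324 the right-hand side is 16.

The proof in~\cite{CJS} splits an avoider repeatedly, until each piece
avoids a pattern with two layers, and then estimates the growth rate of
a merge. This leaves the task of counting the avoiders of
$\delta_a\oplus\delta_b$. They are counted by quoting the theorem of
Backelin, West and Xin~\cite{BWX} that this pattern is Wilf equivalent to
a monotone one, followed by Regev's asymptotics~\cite{Regev}. The first
of these is a substantial result, proved either by a delicate iterated
bijection or through growth diagrams and Greene's
theorem~\cite{Krattenthaler}.

Later work has improved the constants for particular patterns. The bound
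for 1324 was lowered by B\'ona~\cite{Bona1324}, then to 13.5 by Bevan et
al.~\cite{BBEP}, and recently to 13.167248 by Brignall~\cite{Brignall}.
B\'ona~\cite{BonaWords} obtained $2.25\ell^2$ for
$1\oplus21\oplus\dots\oplus21\oplus1$, using the splitting lemma
of~\cite{CJS}. We know of no other proof of~\eqref{eq:cjs} for all
layered patterns.

In this paper we prove~\eqref{eq:cjs} from the definitions, by an
injection into words. It needs no Wilf equivalence, no tableaux and no
asymptotic estimate. We keep the number of layers fixed and start from
the increasing pattern $12\dotsb m$, for which $m-1$ letters plainly
suffice. We then show that \emph{a layer can be enlarged at a cost of two
letters for each new entry}.

The tools have precedents. Encoding by words follows
B\'ona~\cite{Bona1324,BonaWords}. The scan in Lemma~\ref{lem:scan} is
Viennot's shadow line construction~\cite{Viennot}. That lemma also
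follows from~\cite{Krattenthaler}, and a related treatment of decreasing
sequences is given in~\cite{BERT}; we prove directly the little that we
need. Coloring greedily from the left is the idea of~\cite{CJS}, but our
rule in Lemma~\ref{lem:color} tests only pairs of points and does not
mention patterns. Finally, recovering a region from the points outside
it, as in Lemma~\ref{lem:grow}, is a two-sided form of a device of Babson
and West~\cite{BW} that is also used in~\cite{BWX}.

The whole proof is in Section~\ref{sec:main}. Two short supplements
recover other results of~\cite{CJS}: the conditional bound for $L(1324)$
in Section~\ref{sec:inv}, and the splitting lemma in
Section~\ref{sec:general}.

\section{The Stanley-Wilf limit of a layered pattern is at most
  \texorpdfstring{$4\ell^2$}{4l\^{}2}}
\label{sec:main}

Fix $n$. A \emph{cell} is a pair $p=(x_p,y_p)\in\{1,\dots,n\}^2$, lying
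in column $x_p$ and row $y_p$, with rows numbered upwards. Cells are
ordered coordinatewise, and $p\wedge q$ and $p\vee q$ denote the
coordinatewise minimum and maximum. Down-sets and up-sets of cells refer
to this order.

A \emph{placement} is a set of cells, called its \emph{points}, no two of
which share a row or a column. We identify a permutation $\pi$ with the
placement $\{(i,\pi(i))\}$, and define occurrences of patterns in
placements just as in permutations. If a decreasing sequence of points
begins with $p$ and ends with $q$, then $p\wedge q$ is its \emph{lower
corner} and $p\vee q$ is its \emph{upper corner}.

\begin{definition}
  A \emph{$c$-code} for a family of placements labels the occupied rows
  and columns of each member with letters from a fixed alphabet of
  size~$c$, so that the member can be recovered from its labeling.
  Unoccupied rows and columns are left blank.
\end{definition}

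A permutation occupies all $2n$ rows and columns. So if the
$\tau$-avoiding placements have a $c$-code, then $S_n(\tau)\le c^{2n}$.

\begin{lemma}\label{lem:scan}
  Let $G$ be a down-set and let $k\ge0$. The placements $P\subseteq G$
  in which no decreasing sequence of $k+1$ points has its upper corner
  in $G$ have a $k$-code.
\end{lemma}

\begin{proof}
  For $k=0$ only the empty placement qualifies, so let $k\ge1$. We build
  a placement $P'\subseteq G$ by scanning the points of $P$ from left to
  right, starting with no row open (see Figure~\ref{fig:scan}):
  \begin{quotation}\noindent
    At the point $(x,y)$, take the lowest open row $y'>y$ with
    $(x,y')\in G$, if there is one; close it and put $(x,y')$ in $P'$.
    In either case, open row $y$.
  \end{quotation}

  Given $P'$ and the rows and columns occupied by $P$, we can run the
  scan backwards. The rows open at the end are those of $P$ that $P'$
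  does not use. Just after the step at $(x,y)$, row $y$ is the highest
  open row whose cell in column $x$ is in $G$ and lies below the point
  of $P'$ in that column, if there is such a point. This identifies $y$
  and lets us undo the step.

  Next, let $(x_1,y_1),\dots,(x_k,y_k)$ be a decreasing sequence in
  $P'$. Each $(x_i,y_i)$ has a point $w_i\in P$ to its left in the same
  row, and a point $s_i\in P$ below it in the same column. For $i<k$,
  the rectangle $[x_i,x_{i+1})\times[y_{i+1},y_i)$ contains a point
  $q_i\in P$. Indeed, it contains $w_{i+1}$ unless $w_{i+1}$ is to the
  left of column $x_i$. In that case row $y_{i+1}$ was open when $s_i$
  was scanned, yet the higher row $y_i$ was chosen, so $s_i$ is above
  row $y_{i+1}$ and lies in the rectangle. Now
  $w_1,q_1,\dots,q_{k-1},s_k$ is a decreasing sequence of $k+1$ points
  of $P$ with the same upper corner $(x_k,y_1)$, which is therefore not
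  in~$G$.

  Thus $P'$ satisfies the hypothesis with $k-1$ in place of $k$. Label
  its rows and columns with $k-1$ letters by induction, and give one new
  letter to the remaining rows and columns of $P$. The labeling
  determines $P'$, and then~$P$.
\end{proof}

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[scale=.5]
    \draw[gray] (.4,.4) rectangle (5.6,5.6);
    \draw (1,5.6)--(1,4)--(2,4)--(2,2)--(5,2)--(5,1)--(5.6,1);
    \draw (3,5.6)--(3,5)--(4,5)--(4,3)--(5.6,3);
    \foreach \x/\y in {1/4,2/2,3/5,4/3,5/1} \fill (\x,\y) circle (.16);
    \foreach \x/\y in {2/4,4/5,5/2} \draw[fill=white] (\x,\y) circle (.16);
  \end{tikzpicture}
  \caption{The scan of $P=42531$ (black), with $G$ the whole square. The
    points of $P'$ are white, and horizontal segments show when rows are
    open.}
  \label{fig:scan}
\end{figure}

Rotating by a half turn, we see that Lemma~\ref{lem:scan} also holds for
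up-sets and lower corners. The next lemma reduces a condition on both
corners to a condition on one.

\begin{lemma}\label{lem:color}
  Let $A$ be an up-set and $G$ a down-set. Any placement
  $Q\subseteq A\cap G$ can be colored red and blue so that
  \begin{align*}
    p\vee q\in G&\implies p\wedge q\in A &&\text{for all red $p,q$,}\\
    p\wedge q\in A&\implies p\vee q\in G &&\text{for all blue $p,q$.}
  \end{align*}
\end{lemma}

\begin{proof}
  Both implications are trivial for comparable points. Say that $p$ and
  $q$ \emph{clash} if $p\vee q\in G$ and $p\wedge q\notin A$. Going from
  left to right, color a point blue if it clashes with an earlier red
  point, and red otherwise. Then no two red points clash, which is the
  first implication.

  Suppose that blue points $q$ and $r$, with $q$ above and to the left
  of $r$, have $q\wedge r\in A$ and $q\vee r\notin G$. They clash with
  earlier red points $q'$ and $r'$, respectively, and $r'$ is above and
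  to the left of $r$. Since $(x_r,y_{r'})\in G$ but $(x_r,y_q)\notin G$,
  we have $y_{r'}<y_q$. Since $(x_{r'},y_r)\notin A$ but
  $(x_q,y_r)\in A$, we have $x_{r'}<x_q$. Hence $r'\le q$, and so
  \[
    q'\vee r'\le q'\vee q\in G
    \qquad\text{and}\qquad
    q'\wedge r'\le q'\wedge q\notin A.
  \]
  Thus the red points $q'$ and $r'$ clash, a contradiction.
\end{proof}

We can now enlarge a layer.

\begin{lemma}\label{lem:grow}
  Let $\alpha$ and $\gamma$ be patterns, possibly empty. If the
  placements avoiding $\alpha\oplus1\oplus\gamma$ have a $c$-code, then
  those avoiding $\alpha\oplus\delta_{k+1}\oplus\gamma$ have a
  $(c+2k)$-code. If $\alpha$ or $\gamma$ is empty, they have a
  $(c+k)$-code.
\end{lemma}

\begin{proof}
  Let $P$ avoid $\alpha\oplus\delta_{k+1}\oplus\gamma$. Let $A$ be the
  up-set of cells that have an occurrence of $\alpha$ in $P$ strictly to
  their southwest, and $G$ the down-set of cells that have an occurrence
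  of $\gamma$ in $P$ strictly to their northeast. Put $Q=P\cap A\cap G$
  and $O=P\setminus Q$.

  The placement $O$ avoids $\alpha\oplus1\oplus\gamma$, since the point
  playing the role of the 1 would belong to $Q$. Moreover, $O$
  determines $A$. This is trivial for empty $\alpha$. Otherwise, among
  the occurrences of $\alpha$ southwest of a cell of $A$, take one that
  ends furthest to the left. None of its points is in $A$, as such a
  point would have a better occurrence to its southwest. So the
  occurrence lies in $O$, and $A$ may be defined from $O$ in place of
  $P$. By symmetry, $O$ determines~$G$.

  No decreasing sequence of $k+1$ points of $P$ has both its lower
  corner in $A$ and its upper corner in $G$. So if we color $Q$ by
  Lemma~\ref{lem:color}, no such red sequence has its upper corner in
  $G$, and no such blue sequence has its lower corner in $A$. Using
  disjoint alphabets, encode $O$ with $c$ letters, and each color class
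  with $k$ letters by Lemma~\ref{lem:scan}. From the labeling we recover
  first $O$, then $A$ and $G$, and then the two color classes.

  If $\alpha$ is empty, then $A$ contains every cell and we may color
  all of $Q$ red. If $\gamma$ is empty, we may color it all blue. Either
  way $k$ letters are saved.
\end{proof}

\begin{theorem}\label{thm:main}
  Let $\tau=\delta_{\ell_1}\oplus\dots\oplus\delta_{\ell_m}$ have length
  $\ell$. Then $S_n(\tau)\le c^{2n}$ for all $n\ge1$, where $c=\ell-1$
  if $m=1$, and $c=2\ell-\ell_1-\ell_m-m+1$ if $m\ge2$.
\end{theorem}

\begin{proof}
  In a placement avoiding $12\dotsb m$, label the row and column of each
  point with the length of the longest increasing sequence ending at that
  point. Points with the same label form a decreasing sequence, which is
  determined by its rows and columns. This is an $(m-1)$-code.

  Now enlarge the $m$ layers one at a time by Lemma~\ref{lem:grow}. The
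  $i$th layer costs $\ell_i-1$ letters if it is first or last, and
  $2(\ell_i-1)$ letters otherwise. The total is $\ell-1$ if $m=1$, and
  $(m-1)+2(\ell-m)-(\ell_1-1)-(\ell_m-1)=c$ if $m\ge2$.
\end{proof}

We always have $c<2\ell$, and $c=4$ for 1324. Taking $n$th roots
gives~\eqref{eq:cjs} and the two bounds we set out to prove.

\begin{corollary}
  Every layered pattern $\tau$ of length $\ell$ has $L(\tau)\le4\ell^2$.
  Furthermore, $L(1324)\le16$.\qed
\end{corollary}

\section{On the conditional bound for 1324}
\label{sec:inv}

Let $S_n^k$ count the 1324-avoiders of length $n$ with $k$ inversions.
It is conjectured in~\cite{CJS} that $S_n^k\le S_{n+1}^k$ for all $n$ and
$k$, and it is shown there that this would improve the bound 16. We
follow the same plan, but shorten it by bounding $S_N^k$ for large $N$
instead of determining it.

\begin{theorem}[\cite{CJS}]
  If $S_n^k\le S_{n+1}^k$ for all $n$ and $k$, then
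  $L(1324)\le e^{\pi\sqrt{2/3}}$.
\end{theorem}

\begin{proof}
  Let $w$ be counted by $S_N^k$, where $N>2k$. Some entry of $w$ is in
  no inversion, so $w=\sigma\oplus1\oplus\rho$, where $\sigma$ and the
  reverse-complement of $\rho$ both avoid 132. In a 132-avoider, the
  numbers $b_i$ of smaller entries to the right of the $i$th entry are
  weakly decreasing, because $b_i<b_{i+1}$ gives a 132 beginning at
  positions $i$ and $i+1$. Discarding zeros, we obtain two integer
  partitions of total size $k$. Since the numbers $b_i$ determine a
  permutation, these partitions determine the permutations
  $\sigma\oplus\mathrm{id}$ and $\mathrm{id}\oplus\rho$ of length $N$,
  whose product is $w$.

  Hence $S_N^k$ is at most the coefficient of $z^k$ in $F(z)^2$, where
  $F(z)=\prod_{j\ge1}(1-z^j)^{-1}$. By the hypothesis, so is every
  $S_n^k$. For $t>0$ we have the classical estimate
  \[
    \log F(e^{-t})=\sum_{j\ge1}\frac1{j(e^{jt}-1)}\le\frac{\pi^2}{6t}.
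  \]
  A permutation of length $n$ has at most $n^2/2$ inversions, so
  \[
    S_n(1324)\le e^{tn^2/2}F(e^{-t})^2
    \le\exp\Bigl(\frac{tn^2}2+\frac{\pi^2}{3t}\Bigr).
  \]
  For $t=\pi\sqrt{2/3}/n$, the right-hand side is $e^{\pi n\sqrt{2/3}}$.
\end{proof}

\section{Generalizations}
\label{sec:general}

Lemma~\ref{lem:color} is not tied to decreasing layers. It also yields
the splitting lemma of~\cite{CJS}, in the more general form due to
Jel\'inek and Valtr~\cite{JV}.

\begin{proposition}[\cite{CJS,JV}]
  Let $\alpha$, $\beta$ and $\gamma$ be patterns, with $\beta$ nonempty.
  A permutation $P$ avoiding $\alpha\oplus\beta\oplus\gamma$ can be
  colored so that its blue points avoid $\alpha\oplus\beta$ and its red
  points avoid $\beta\oplus\gamma$.
\end{proposition}

\begin{proof}
  Define $A$, $G$ and $Q$ as in the proof of Lemma~\ref{lem:grow}, and
  color $Q$ by Lemma~\ref{lem:color}. Color the points outside $A$ blue
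  and those in $A\setminus G$ red. In a red occurrence of
  $\beta\oplus\gamma$, the copy of $\beta$ lies in $G$, and hence in
  $Q$. Its leftmost point $p$ and its lowest point $q$ have
  $p\vee q\in G$, so $p\wedge q\in A$. The occurrence then extends to
  one of $\alpha\oplus\beta\oplus\gamma$, a contradiction. The argument
  for blue points is symmetric.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arratia} R. Arratia, On the Stanley-Wilf conjecture for the
  number of permutations avoiding a given pattern, Electron. J. Combin.
  6 (1999), Note 1.

\bibitem{BW} E. Babson, J. West, The permutations $123p_4\dots p_m$ and
  $321p_4\dots p_m$ are Wilf-equivalent, Graphs Combin. 16 (2000)
  373--380.

\bibitem{BWX} J. Backelin, J. West, G. Xin, Wilf-equivalence for
  singleton classes, Adv. Appl. Math. 38 (2007) 133--148.

\bibitem{BBEP} D. Bevan, R. Brignall, A. Elvey Price, J. Pantone, A
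  structural characterisation of Av(1324) and new bounds on its growth
  rate, European J. Combin. 88 (2020) 103115.

\bibitem{BERT} E. Bodish, B. Elias, D. E. V. Rose, L. Tatham, Decreasing
  subsequences and Viennot for oscillating tableaux, arXiv:2108.11528.

\bibitem{BonaLower} M. B\'ona, The limit of a Stanley-Wilf sequence is
  not always rational, and layered patterns beat monotone patterns,
  J. Combin. Theory Ser. A 110 (2005) 223--235.

\bibitem{Bona1324} M. B\'ona, A new upper bound for 1324-avoiding
  permutations, Combin. Probab. Comput. 23 (2014) 717--724.

\bibitem{BonaWords} M. B\'ona, On the best upper bound for permutations
  avoiding a pattern of a given length, arXiv:1209.2404.

\bibitem{Brignall} R. Brignall, Shuffle automata and the growth of
  1324-avoiding permutations, arXiv:2610.02535.

\bibitem{CJS} A. Claesson, V. Jel\'inek, E. Steingr\'imsson, Upper bounds
  for the Stanley-Wilf limit of 1324 and other layered patterns,
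  J. Combin. Theory Ser. A 119 (2012) 1680--1691.

\bibitem{JV} V. Jel\'inek, P. Valtr, Splittings and Ramsey properties of
  permutation classes, arXiv:1307.0027.

\bibitem{Krattenthaler} C. Krattenthaler, Growth diagrams, and increasing
  and decreasing chains in fillings of Ferrers shapes, Adv. Appl. Math.
  37 (2006) 404--431.

\bibitem{MT} A. Marcus, G. Tardos, Excluded permutation matrices and the
  Stanley-Wilf conjecture, J. Combin. Theory Ser. A 107 (2004) 153--160.

\bibitem{Regev} A. Regev, Asymptotic values for degrees associated with
  strips of Young diagrams, Adv. Math. 41 (1981) 115--136.

\bibitem{Viennot} G. Viennot, Une forme g\'eom\'etrique de la
  correspondance de Robinson-Schensted, in: Combinatoire et
  repr\'esentation du groupe sym\'etrique, Lecture Notes in Math. 579,
  Springer, 1977, pp. 29--58.

\end{thebibliography}

\end{document}
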